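\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathscr A}
\newcommand{\cL}{\mathscr L}
\newcommand{\cS}{\mathscr S}

\begin{document}

\title{Digons in arrangements of pseudocircles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that $n\ge3$ pairwise crossing pseudocircles in the sphere form at most $2n-2$ digons. We show that no linear bound holds in any other closed orientable surface: for each fixed positive genus, the maximum number of digons is $\Omega(n^{4/3})$ and $O(n^{3/2})$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudocircle} in a surface is a simple closed curve. An \emph{arrangement of pseudocircles} is a finite set of pseudocircles such that any two meet at exactly two points, where they cross, and no point lies on three of them. This is Gr\"unbaum's notion~\cite{G}, which has been studied in orientable surfaces by Ortner~\cite{O} and by Colin de Verdi\`ere, Medina, Rold\'an-Pensado, and Salazar~\cite{CMRS}. As in those papers, pseudocircles need not be contractible. A \emph{digon} is a face that is an open disk bounded by two edges. We use $D_g(n)$ to denote the largest number of digons in an arrangement of at most $n$ pseudocircles in the closed orientable surface of genus $g$.

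Gr\"unbaum conjectured the following in 1972. Agarwal et al.~\cite{ANPPSS} gave a linear bound, Felsner, Roch, and Scheucher~\cite{FRS} settled a special case, and the proof was completed by Ackerman, Dam\'asdi, Keszegh, Pinchasi, and Raffay.

\begin{theorem}[{\cite[Theorem 1]{ADKPR}}]\label{thm:sphere}
Every arrangement of $n\ge3$ pseudocircles in the sphere has at most $2n-2$ digons.
\end{theorem}

The same authors observed that seven pseudocircles in the torus can form $21$ digons, and asked for the maximum in a surface of genus $g$~\cite[Problem 1]{ADKPR}. We show that a single handle already changes the order of growth.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge3$ and $1\le g\le\binom n2$,
\[
c\,\max\{\,n^{4/3},\ n\sqrt g\,\}\ \le\ D_g(n)\ \le\ C\,(gn)^{3/2}.
\]
\end{theorem}

Thus the sphere is the only closed orientable surface in which the number of digons is linear.

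Theorem~\ref{thm:main} does not determine the order of magnitude of $D_g(n)$, and in this respect it falls short of a full answer to the question in~\cite{ADKPR}. For fixed $g$, the exponents $4/3$ and $3/2$ are those of the best bounds known in the plane when pseudocircles are \emph{allowed to be disjoint}~\cite{TT,JJMT}. (The exponent $3/2$ has been lowered for true circles and parabolas~\cite{CZ}.) By Lemma~\ref{lem:upper} below, any improvement on our exponent $4/3$ would also improve the planar lower bound.

From now on, \emph{arrangement} means arrangement of pseudocircles.

\section{Reducing Theorem~\ref{thm:main} to two constructions and a planar bound}

The main construction turns point-line incidences into digons.

\begin{lemma}\label{lem:torus}
Let $P$ be a finite set of points and $\cL$ a finite set of lines in $\RR^2$. There is an arrangement in the torus, with one pseudocircle for each element of $P\cup\cL$, in which the pseudocircles of $p\in P$ and $\ell\in\cL$ form a digon whenever $p\in\ell$.
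\end{lemma}

Theorem~\ref{thm:sphere} is proved in~\cite{ADKPR} by showing that the graph of pairs that form digons has a planar double cover. No statement of this kind can hold in the torus. Indeed, if we apply Lemma~\ref{lem:torus} to lines in general position and their crossing points, then this graph contains a subdivision of an arbitrarily large complete graph.

The second construction gives the dependence on the genus.

\begin{lemma}\label{lem:bundles}
For all integers $k\ge2$ and $s\ge1$, there is an arrangement of $ks$ pseudocircles with at least $\binom k2s$ digons in a closed orientable surface of genus at most $\binom k2$.
\end{lemma}

A \emph{planar family} is a finite set of simple closed curves in $\RR^2$ such that any two are disjoint or meet at exactly two points, where they cross, and no point lies on three of them. We let $T(N)$ be the largest number of digons in a planar family of size at most $N$.

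\begin{lemma}\label{lem:upper}
For all $g,n\ge1$ we have $D_g(n)\le T\bigl((8g+2)n\bigr)+(16g+4)n$.
\end{lemma}

To bound $T$ we use a result of Janzer, Janzer, Methuku, and Tardos.

\begin{theorem}[{\cite[Corollary 1.11]{JJMT}}]\label{thm:cut}
The curves of a planar family of size $N$ can be cut into $O(N^{3/2})$ pieces, any two of which meet at most once.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:torus}, \ref{lem:bundles}, and~\ref{lem:upper}]
We may raise the genus of a surface by adding handles inside a small disk that avoids the curves and the digons we are counting. So for the lower bounds it suffices to work in genus at most $g$.

Let $r=\lfloor(n/3)^{1/3}\rfloor$. We use Elekes's well-known configuration: $P=\{1,\dots,r\}\times\{1,\dots,2r^2\}$, and $\cL$ consists of the lines $Y=aX+b$ with $a\in\{1,\dots,r\}$ and $b\in\{1,\dots,r^2\}$. Then $|P|+|\cL|=3r^3\le n$, and each line contains $r$ points of $P$. By Lemma~\ref{lem:torus},
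\[
D_g(n)\ge r^4\ge\tfrac1{16}(n/3)^{4/3}.
\]

Now let $k$ be the largest integer with $\binom k2\le g$. Then $2\le k\le n$ and $k^2\ge\binom{k+1}2>g$. Lemma~\ref{lem:bundles}, with $s=\lfloor n/k\rfloor\ge n/(2k)$, gives
\[
D_g(n)\ge n(k-1)/4\ge n\sqrt g/8.
\]

For the upper bound, cut a planar family as in Theorem~\ref{thm:cut}. The boundary of each digon contains a cut point, as otherwise its two edges would lie in two pieces that meet twice. Each point lies on the boundary of at most four faces. Thus $T(N)=O(N^{3/2})$, and the bound follows from Lemma~\ref{lem:upper}.
\end{proof}

Lemma~\ref{lem:bundles} has a short proof, which we give now. The other two lemmas occupy Sections~\ref{sec:parabolas}--\ref{sec:upper}.

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
Take $k$ disjoint annuli. In each of them draw an arrangement of $s$ noncontractible curves, with all crossings confined to one sector. Outside this sector the curves run in parallel. Number them $1,\dots,s$ starting from one boundary component, which we call the \emph{first} one.

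Join each pair of annuli by two bands. One band joins their first boundary components, and the other joins their second boundary components. Attach the bands at disjoint places outside the chosen sectors, in such a way that the resulting surface is orientable. This surface is connected and has Euler characteristic $-2\binom k2$. Capping its boundary with disks gives a closed surface of genus at most $\binom k2$.

Into each band, push the $s$ curves of both annuli as nested fingers. Let these fingers meet like the parabolas
\[
y=x^2+u\qquad\text{and}\qquad y=t-x^2-v .
\]
Here $u$ and $v$ are the ranks of the two curves in their annuli, counted from the boundary component where the band is attached. Two such parabolas cross twice if $u+v<t$, and are disjoint if $u+v>t$. We take $t=s+3/2$ in the first band and $t=s+1/2$ in the second.

Consider curve $i$ of one annulus and curve $j$ of another. In the first band they cross if and only if $i+j\le s+1$. In the second band their ranks are $s+1-i$ and $s+1-j$, and so they cross if and only if $i+j\ge s+2$. Hence they cross exactly twice in total. Fingers from the same annulus are disjoint, so we have an arrangement.

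Finally, if $i+j=s+1$, then in the first band the two curves bound the region $x^2+i\le y\le i+1/2-x^2$. No other parabola meets this region. This yields $s$ digons for each pair of annuli.
\end{proof}

\section{Lines and thin parabolas}\label{sec:parabolas}

Replacing each point by a thin parabola, so that incidences become tangencies, is the device behind the planar lower bound of Tamaki and Tokuyama~\cite{TT}. Such a parabola misses the lines that pass below its point. Since we need all pairs of curves to cross, we give each point a second parabola, which crosses precisely the lines missed by the first one.

Let $P$ and $\cL$ be as in Lemma~\ref{lem:torus}. After a rotation, no line of $\cL$ is vertical, and the points $p=(X_p,Y_p)$ have distinct first coordinates. We write each line as $\ell(X)=a_\ell X+b_\ell$, and we let $d(p,\ell)=\ell(X_p)-Y_p$. Fix $\kappa\in(0,1)$ such that $|d(p,\ell)|\ge2\kappa$ whenever $p\notin\ell$. For $\delta>0$ we define
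\begin{align*}
\lambda_\ell(X)&=\ell(X)-\delta a_\ell^2,\\
U_p(X)&=Y_p-\delta^2+(X-X_p)^2/(4\delta),\\
W_p(X)&=Y_p-\kappa-(X-X_p)^2/(4\delta).
\end{align*}
We identify functions with their graphs. Note that the lines $\lambda_\ell$ are pairwise distinct.

\begin{proposition}\label{pro:parabolas}
For each $p\in P$, let $I_p$ be an open interval containing $X_p$. If $\delta$ is sufficiently small, then the following hold for all $p\in P$ and $\ell\in\cL$.
\begin{enumerate}
\item[(i)] $W_p<U_p$ everywhere.
\item[(ii)] The line $\lambda_\ell$ crosses one of $U_p$ and $W_p$ transversally at two points, both over $I_p$, and is disjoint from the other.
\item[(iii)] If $p\in\ell$, then $\lambda_\ell$ crosses $U_p$, and the closed region that they bound lies over $I_p$ and meets no other line $\lambda_{\ell'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\delta^2<\kappa$, which gives (i), and that $2\delta a_\ell^2<\kappa$ for every $\ell$. Write $\xi=X-X_p$ and $d=d(p,\ell)$. Completing squares, we get
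\begin{align}
U_p-\lambda_\ell&=(\xi-2\delta a_\ell)^2/(4\delta)-(d+\delta^2),\label{eq:U}\\
\lambda_\ell-W_p&=(\xi+2\delta a_\ell)^2/(4\delta)+(d+\kappa-2\delta a_\ell^2).\label{eq:W}
\end{align}
If $d\ge0$, then \eqref{eq:U} has two simple zeros and \eqref{eq:W} has none. If $d<0$, then $d\le-2\kappa$, and so \eqref{eq:W} has two simple zeros and \eqref{eq:U} has none. All these zeros satisfy $|\xi|=O(\sqrt\delta)$. This proves (ii).

Suppose now that $p\in\ell$. By \eqref{eq:U}, the region $R$ bounded by $U_p$ and $\lambda_\ell$ lies over the interval $|\xi-2\delta a_\ell|\le2\delta^{3/2}$. Since $R$ is convex, a line other than $\lambda_\ell$ that meets $R$ must meet $U_p$ over this interval. For $\ell'\ne\ell$ there are three possibilities.
\begin{itemize}
\item If $d(p,\ell')<0$, then $\lambda_{\ell'}$ does not meet $U_p$.
\item If $d(p,\ell')=0$, then $a_{\ell'}\ne a_\ell$, and $\lambda_{\ell'}$ meets $U_p$ at $\xi=2\delta a_{\ell'}\pm2\delta^{3/2}$.
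\item If $d(p,\ell')>0$, then $\lambda_{\ell'}$ meets $U_p$ only where $|\xi-2\delta a_{\ell'}|\ge2\sqrt{2\kappa\delta}$.
\end{itemize}
For small $\delta$, none of these points lies over the interval. This proves (iii).
\end{proof}

\section{Proof of Lemma~\ref{lem:torus}}

The idea is to draw the lines in one horizontal band of the torus, and the points in the complementary band. The curve of a point $p$ sends one spike down and another spike up. The two spikes enter the band of the lines from opposite sides, where they follow $U_p$ and $W_p$.

\begin{proof}[Proof of Lemma~\ref{lem:torus}]
We keep the notation of Section~\ref{sec:parabolas}. Fix $K$ such that $K\ge|a_\ell|+|b_\ell|+1$ for all $\ell$ and $K\ge|Y_p|+1$ for all $p$, and let $H=2K+4$. We regard the torus as the quotient of the cylinder $(\RR/2\pi\ZZ)\times\RR$ by the translation
\[
\theta(x,y)=(x+\pi,\ y+H).
\]
Our pseudocircles will be the images of graphs of $2\pi$-periodic functions. For such a function $f$ we let $f^-(x)=f(x+\pi)-H$, so that $f^-=\theta^{-1}(f)$.

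For a function $\varphi$ on $\RR$, let $\widehat\varphi(x)=\varphi(\tan x)\cos x$, where $|x|<\pi/2$. The passage from $\varphi$ to $\widehat\varphi$ is induced by a diffeomorphism from $\RR^2$ onto the strip $|x|<\pi/2$ that preserves the vertical order. Thus Proposition~\ref{pro:parabolas} carries over to $\widehat\lambda_\ell$, $\widehat U_p$, and $\widehat W_p$. For small $\delta$ we have $\widehat U_p\ge-K$ and $\widehat W_p\le K$.

We first define the curves. To each line $\ell$ we assign the sinusoid
\[
s_\ell(x)=a_\ell\sin x+(b_\ell-\delta a_\ell^2)\cos x .
\]
It extends $\widehat\lambda_\ell$, and for small $\delta$ it lies in the band $|y|\le K$.

For each point $p$, let $x_p=\arctan X_p$ and
\[
B_p(x)=K+2-\cos(x-x_p).
\]
Then $K+1\le B_p\le K+3$ and $B_p^-=-B_p$. Also, $B_p(x_p)<B_q(x_p)$ whenever $q\ne p$. Hence we can choose pairwise disjoint closed intervals $J_p\subset(-\pi/2,\pi/2)$, with $x_p$ in the interior of $J_p$, such that $B_p<B_q$ on $J_p$ for every $q\ne p$. It follows that $B_p>B_q$ on $J_p+\pi$.

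None of $K$, $B_p$, and $J_p$ depends on $\delta$. We now fix $\delta$ so small that the estimates above hold, that Proposition~\ref{pro:parabolas} holds with $I_p$ the interior of $\tan(J_p)$, and that $\widehat U_p>B_p$ and $\widehat W_p<-B_p$ at both ends of each $J_p$. To the point $p$ we assign the continuous periodic function $f_p$ that equals $B_p$ outside $J_p\cup(J_p+\pi)$ and satisfies
\[
f_p=\min\{B_p,\widehat U_p\}\qquad\text{and}\qquad f_p^-=\max\{-B_p,\widehat W_p\}\qquad\text{on }J_p .
\]
The second condition prescribes $f_p$ on $J_p+\pi$, where it gives $f_p\ge B_p$. From the definition we obtain:
\begin{enumerate}
\item[(a)] $f_p\ge-K$ everywhere, and $f_p\ge K+1$ outside $J_p$;
\item[(b)] $f_p^-\le K$ everywhere, and $f_p^-\le-K-1$ outside $J_p$;
\item[(c)] inside the band $|y|\le K$, the graphs $f_p$ and $f_p^-$ coincide, respectively, with the parts of $\widehat U_p$ and $\widehat W_p$ that lie over $J_p$.
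\end{enumerate}

Next we show that, in the torus, these curves are simple and any two of them cross exactly twice.

\smallskip
\emph{Two lines.} Since $H>2K$, the translates of the band $|y|\le K$ under the powers of $\theta$ are pairwise disjoint. Thus each $s_\ell$ projects to a simple closed curve. For $\ell\ne\ell'$, the crossings of the two curves correspond to the zeros of $s_\ell-s_{\ell'}$. This is a nonzero sinusoid, so it has exactly two zeros, both simple.

\smallskip
\emph{Two points.} We claim that $f_p^-<f_q$ for all $p,q\in P$, including $p=q$. At any $x\notin J_p\cap J_q$ this follows from (a) and (b). Otherwise $p=q$ and $x\in J_p$. In this case each of $-B_p$ and $\widehat W_p$ is smaller than each of $B_p$ and $\widehat U_p$, by Proposition~\ref{pro:parabolas}(i) and the bounds above. This proves the claim.

Since $\theta$ preserves the vertical order, the claim implies that $\theta^j(f_p)$ is disjoint from $f_q$ for every $j\ne0$. Thus each $f_p$ projects to a simple closed curve, and for $p\ne q$ the crossings correspond to the zeros of $f_p-f_q$. Now $B_p$ was lowered only where it is strictly below every other $B_q$, and raised only where it is strictly above every other $B_q$. Hence $f_p-f_q$ has the same sign as the nonzero sinusoid $B_p-B_q$, and agrees with it near its two zeros.

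\smallskip
\emph{A point and a line.} By (a) and (b), and since $H>2K$, the only translates of $f_p$ that can meet the band $|y|\le K$ are $f_p$ and $f_p^-$. By (c) and Proposition~\ref{pro:parabolas}(ii), $s_\ell$ crosses one of them exactly twice and misses the other.

\smallskip
Now suppose that $p\in\ell$, and let $R$ be the closed region over $J_p$ bounded by $\widehat U_p$ and $s_\ell$. It lies in the band $|y|\le K$, and so it projects injectively to the torus. By (c), it is bounded by $f_p$ and $s_\ell$. By Proposition~\ref{pro:parabolas}(iii), it meets no other $s_{\ell'}$. By (a) and (b), no translate of $f_q$ with $q\ne p$ meets the band over $J_p$. Finally, $f_p^-$ lies strictly below $f_p$, and so it misses $R$. Therefore $R$ projects to a digon whose closure is disjoint from all other curves.

It remains to remove points that lie on three curves. All crossings are transversal, and occur where both curves are smooth. We may therefore add small generic constants to the functions $s_\ell$ and $f_p$. This removes all triple points, while it preserves the number of crossings of each pair and the digons found above.
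\end{proof}

\section{Proof of Lemma~\ref{lem:upper}}\label{sec:upper}

We cut the surface into disks along a few of the pseudocircles. The fact that $O(g)$ pseudocircles capture the genus of an arrangement is due to Colin de Verdi\`ere et al.~\cite{CMRS}. For completeness we prove the version that we need.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\cA$ be an arrangement of at least two and at most $n$ pseudocircles in the surface of genus $g$. Its union is a connected graph $G$. Take a regular neighbourhood of $G$, and cap each boundary component with a disk. This gives a closed orientable surface $\Sigma$ of genus at most $g$, in which all faces of $\cA$ are disks and every original digon is still a digon. Homology is taken with coefficients in $\ZZ_2$.

Fix $L\in\cA$ and a vertex $o$ on $L$. For each $A\in\cA$ and each vertex $v$ on $A$, choose a path $\alpha_{v,A}$ from $v$ to $o$ in $A\cup L$. Every cycle of $G$ is a sum of cycles of the following two kinds:
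\begin{itemize}
\item $\alpha_{u,A}+e+\alpha_{v,A}$, where $e=uv$ is an edge of $A$;
\item $\alpha_{v,A}+\alpha_{v,A'}$, where $A$ and $A'$ cross at $v$.
\end{itemize}
Each of these cycles lies in the union of $L$ and at most two other pseudocircles. Since all faces are disks, the map $H_1(G)\to H_1(\Sigma)$ is onto, and so at most $2g$ of these cycles generate $H_1(\Sigma)$. Thus there is a set $\cS\subseteq\cA$, with $L\in\cS$ and $|\cS|\le4g+1$, whose union $Q$ is such that $H_1(Q)\to H_1(\Sigma)$ is onto.

Since $Q$ is connected, it follows that $H_1(\Sigma,Q)=0$. By duality, $H^1(\Sigma\setminus Q)=0$, and so every component of $\Sigma\setminus Q$ is an open disk. Removing a thin open neighbourhood of $Q$ leaves a collection of disjoint closed disks. Each pseudocircle not in $\cS$ is cut into $2|\cS|$ arcs, each of which joins two boundary points of one of these disks. There are at most $(8g+2)n$ arcs in total.

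Each pseudocircle has fewer than $2n$ edges, and each edge is incident with at most two faces. Hence at most $4n|\cS|\le(16g+4)n$ digons have an edge in $Q$. Every other digon lies in one of the disks, and is bounded by two of the arcs.

Let $\Delta$ be one of the disks. Two arcs in $\Delta$ cross at most twice. So they cross exactly once if their ends alternate on $\partial\Delta$, and zero or two times otherwise. Glue a round disk to $\Delta$ along the boundary, and close up each arc with a straight chord of the new disk. We choose the gluing so that no three chords are concurrent. Two chords cross once if their ends alternate, and are disjoint otherwise. Thus any two of the resulting closed curves cross zero or two times. After we delete a point of the new disk that lies on no chord, these curves form a planar family that contains all the digons in $\Delta$.

Placing the families obtained from the different disks side by side, we get one planar family of size at most $(8g+2)n$. It contains all the digons that have no edge in $Q$, and the lemma follows.
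\end{proof}

\section{An open question}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:upper}, a bound $T(N)=O(N^{4/3})$ in the plane would give $D_g(n)=\Theta(n^{4/3})$ for each fixed $g\ge1$. In a different direction, the proof of Lemma~\ref{lem:torus} relies on reaching a pseudocircle from both of its sides without crossing it, which is only possible for nonseparating curves. If all the pseudocircles of an arrangement in a fixed orientable surface are contractible, is the number of digons linear in their number?

\end{document}
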